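# Minimal symplectomorphisms without folding: a short proof of the theorems of Hernández-Corbato and Presas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández-Corbato and Presas proved that a closed symplectic manifold with a locally free symplectic circle action has a minimal symplectomorphism. In the contact setting they obtained a strictly ergodic contactomorphism. We give a short, self-contained proof of both theorems. Symplectic folding, the hard ingredient of the original proof, is replaced by the Hamiltonian $\frac SN\sin(NF)$ and the intermediate value theorem. The same Hamiltonian also gives strict ergodicity in the symplectic case.

## 1. Introduction

Throughout, $M$ is a closed connected manifold of dimension $d\ge2$ with a symplectic form or a contact structure. The contact structure need not be coorientable. We write $\mathrm{Aut}_0(M)$ for $\mathrm{Symp}_0(M,\omega)$ or $\mathrm{Cont}_0(M,\xi)$, with the $C^\infty$ topology.

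Let $R=(R_t)_{t\in\mathbb R/\mathbb Z}$ be a smooth circle action preserving the structure. We assume that it is locally free, which means that its generator $X$ has no zeros. Put
$$\mathcal C=\overline{\{gR_\alpha g^{-1}: g\in \mathrm{Aut}_0(M),\ \alpha\in\mathbb R/\mathbb Z\}}\ \subset\ \mathrm{Aut}_0(M).$$
This is a closed subset of $\mathrm{Diff}(M)$, hence a Baire space, and it contains the identity.

A homeomorphism is *minimal* if all its orbits are dense, and *uniquely ergodic* if it has exactly one invariant probability measure. It is *strictly ergodic* if it is both.

**Theorem A** (Hernández-Corbato–Presas [HP, Theorems 1 and 2]).

1. *In the symplectic case, the minimal maps are residual in $\mathcal C$.*
2. *In the contact case, the strictly ergodic maps are residual in $\mathcal C$.*

*In particular, such maps exist in $\mathrm{Aut}_0(M)$, arbitrarily $C^\infty$-close to the identity.*

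Closedness is a standing assumption in [HP], and connectedness is necessary. If the circle is counted as a contact manifold, every irrational $R_\alpha$ is strictly ergodic on it.

### Previous work

The conjugation method is due to Anosov and Katok [AK]. Fathi and Herman [FH] gave it a Baire category form and proved the smooth analogue of Theorem A. The method reduces the theorem to constructing a map that controls *all* orbits of $R$ at once. This construction is the main difficulty.

The only proof of Theorem A that I know is that of [HP]; comparisons below refer to its arXiv version. In the symplectic case it takes disjoint Darboux flow boxes containing hypersurface discs that together meet every orbit. It then squeezes each disc into a small ball. This requires symplectic folding with control of supports, rescaled and iterated in $d/2-1$ directions. An $h$-principle is mentioned there as an alternative. In the contact case it uses dilations in boxes whose faces are made transverse to $X$.

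Two related works also control all orbits. Polterovich [P] constructs strictly ergodic Hamiltonian skew products using Katok's Basic Lemma and cubical partitions. Le Roux and Seyfaddini [LS] construct pseudo-rotations with finitely many ergodic measures on toric manifolds, using action-angle coordinates.

### What is new

Sections 2–4 contain a complete proof of Theorem A from textbook facts.

* **The symplectic argument (§3) is new.** Nothing is squeezed, and it uses no Darboux charts and no embedding theorems of symplectic topology. The conjugating map is a finite composition of the explicit global maps (1) below.
* **The contact argument (§4) is a simplification.** It keeps the dilations of [HP], but uses round balls. Convexity then makes transversality unnecessary, and a short induction handles the overlaps.

Section 2 is the Fathi–Herman reduction, included for completeness.

Section 5 is not needed for Theorem A. It uses the maps (1) to prove a stronger statement, which to my knowledge is new.

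**Theorem B.** *In the symplectic case too, the strictly ergodic maps are residual in $\mathcal C$.*

The maps (1) are a coordinate-free form of the shears $(x,y)\mapsto(x,y+m\cos 2\pi qx)$ of the torus, used for example in [KK]. Fayad and Katok [FK] use successive twists along a transitive family of flows on odd spheres. Iterated averaging operators, as in §5, appear in [P].

## 2. The Fathi–Herman reduction

Let $G\subset\mathrm{Aut}_0(M)$ be the group generated by the flows of Hamiltonian, respectively contact, vector fields.

For every $m$, the group $G$ is transitive on $m$-tuples of distinct points (Boothby [B]). Indeed, these vector fields take arbitrary values at $m$ given points. So every $G$-orbit in the connected manifold of such tuples is open. In the symplectic case we need only $m=1$.

From now on, "orbit" means an orbit of the circle action. For $u\in C(M)$ put
$$Au(x)=\int_0^1u(R_tx)\,dt,\qquad \operatorname{osc}u=\max u-\min u .$$
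Consider two properties.

**(M)** For every nonempty open $U\subset M$ there is $h\in G$ such that $h(O)$ meets $U$ for every orbit $O$.

**(E)** For every $u\in C(M)$ and $\varepsilon>0$ there is $h\in G$ with $\operatorname{osc}A(u\circ h)<\varepsilon$.

**Lemma 1.** *Fix the symplectic or the contact setting. If (M) holds for all pairs $(M,R)$, then minimal maps are residual in $\mathcal C$. If (E) holds for all pairs $(M,R)$, then uniquely ergodic maps are residual in $\mathcal C$.*

*Proof.* For $U,u,\varepsilon$ as above, the sets
$$\mathcal M(U)=\Big\{f\in\mathcal C:\bigcup_{k\ge0}f^{-k}U=M\Big\},$$
$$\mathcal E(u,\varepsilon)=\Big\{f\in\mathcal C:\operatorname{osc}\frac1n\sum_{k=0}^{n-1}u\circ f^k<\varepsilon\text{ for some }n\Big\}$$
are open. A map lying in $\mathcal M(U)$ for all $U$ in a countable base is minimal. A map lying in $\mathcal E(u,1/j)$ for all $j$ and a countable dense set of functions $u$ is uniquely ergodic, since all its invariant probability measures give each such $u$ the same integral.

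It therefore suffices to show that these sets are dense. Conjugation by $\mathrm{Aut}_0(M)$ permutes each of the two families. So we need only show that the closure of each set contains $R_\alpha$ for a dense set of $\alpha$.

Since $X$ has no zeros, the periods of the orbits have a positive lower bound. Hence $\Gamma=\frac1q\mathbb Z/\mathbb Z$ acts freely for every large prime $q$. The union of these groups is dense in the circle. Fix such a $\Gamma$ and $\alpha\in\Gamma$.

The quotient $M/\Gamma$ inherits the geometric structure and a locally free circle action. On this quotient, apply (M) to the image of $U$, or (E) to the $\Gamma$-average of $u$. By lifting vector fields, lift the resulting map to some $h\in G$ that commutes with $\Gamma$.

In the first case, every $h(O)$ is $\Gamma$-invariant and meets $\Gamma U$, so it meets $U$. In the second case, $A(u\circ h)$ is unchanged when $u$ is replaced by its $\Gamma$-average, so $\operatorname{osc}A(u\circ h)<\varepsilon$.

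Now let $f=hR_\beta h^{-1}$ with $\beta$ irrational. The forward iterates of any point under $f$ are dense in some $h(O)$. By equidistribution of $(k\beta)$, the averages $\frac1n\sum_{k<n}u\circ f^k$ converge uniformly to $A(u\circ h)\circ h^{-1}$. Thus $f\in\mathcal M(U)$, respectively $f\in\mathcal E(u,\varepsilon)$. As $\beta\to\alpha$, we have $f\to hR_\alpha h^{-1}=R_\alpha$. ∎

## 3. The symplectic case

We need Hamiltonians that are not constant on any arc of an orbit. They are supplied by a simple case of jet transversality.

**Lemma 2.** *For a $C^\infty$-dense set of $F\in C^\infty(M)$, the function $XF$ has finitely many zeros on each orbit.*

*Proof.* Put $JF=(XF,X^2F,\dots,X^{d+1}F):M\to\mathbb R^{d+1}$. Given $x$, choose a function $\tau$ with $\tau(x)=0$ and $X\tau=1$ near $x$. Then $J(\tau),\dots,J(\tau^{d+1})$ form a basis of $\mathbb R^{d+1}$ at $x$, and hence near $x$. By compactness there is a finite-dimensional space $P\subset C^\infty(M)$ such that $p\mapsto Jp(x)$ maps $P$ onto $\mathbb R^{d+1}$ for every $x$.

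For any $F$, the set $\{(x,p):J(F+p)(x)=0\}$ is therefore a submanifold of $M\times P$ of dimension $\dim P-1$. Its projection to $P$ has measure zero. So there are arbitrarily small $p\in P$ for which $J(F+p)$ never vanishes. The zeros of $X(F+p)$ along an orbit then have finite order, so they are isolated. ∎

Let $\varphi_F^s$ be the Hamiltonian flow of $F$, with vector field $X_F$. For $S,N>0$, the Hamiltonian $\frac SN\sin(NF)$ has vector field $S\cos(NF)\,X_F$. This field preserves $F$, so its time-one map is
$$h_N(x)=\varphi_F^{\,S\cos(NF(x))}(x).\tag{1}$$
When $N$ is large, the exponent takes every value in $[-S,S]$ along a short arc on which $F$ varies.

Call an open set $U$ *good* if there is $h\in G$ such that $h(O)$ meets $U$ for every orbit $O$. Equivalently, $U$ meets every orbit of some conjugate action $hRh^{-1}$ with $h\in G$. Replacing $R$ by such a conjugate does not change which sets are good. Put
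$$U^F=\bigcup_{s\in\mathbb R}\varphi_F^s(U).$$

**Lemma 3.** *If $U^F$ is good, then $U$ is good.*

*Proof.* After conjugating the action, we may assume that $U^F$ meets every orbit. By compactness there are finitely many pairs $(s_i,t_i)$ such that
$$\text{for every }x\in M\text{ there is }i\text{ with }\varphi_F^{s_i}(R_{t_i}x)\in U.$$
Since $M$ is compact, this condition survives small perturbations of $F$. By Lemma 2 we may therefore also assume that $F$ is not constant on any arc of an orbit. Fix $S>\max_i|s_i|$.

Let $x\in M$, and choose $i$ as above. Choose a short interval $[a,b]$ near $t_i$ such that
$$\varphi_F^{s_i}(R_tx)\in U\ \text{ for all }t\in[a,b],\qquad F(R_ax)\ne F(R_bx).$$
There are a neighbourhood $V_x$ of $x$ and a number $N_x$ such that, for all $y\in V_x$ and $N\ge N_x$,
$$\varphi_F^{s_i}(R_ty)\in U\ \text{ for all }t\in[a,b],\qquad N\,|F(R_by)-F(R_ay)|\ge2\pi .$$
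By the intermediate value theorem, $S\cos(NF(R_ty))=s_i$ for some $t\in[a,b]$. For this $t$, formula (1) gives
$$h_N(R_ty)=\varphi_F^{s_i}(R_ty)\in U.$$
Finitely many $V_x$ cover $M$. Hence, for large $N$, the set $h_N(O)$ meets $U$ for every orbit $O$. ∎

**Proof of Theorem A(1).** Let $U$ be open and nonempty. For a finite sequence $w=(F_1,\dots,F_k)$, put $U^w=(\cdots(U^{F_1})^{F_2}\cdots)^{F_k}$.

The open sets $U^w$ cover $M$, because $G$ is transitive. Moreover $U^w\cup U^{w'}\subset U^{ww'}$, where $ww'$ is the concatenation. By compactness, $U^w=M$ for some $w$.

The set $M$ is good. Applying Lemma 3 once for each term of $w$ shows that $U$ is good. This proves (M), and Lemma 1 applies. ∎

## 4. The contact case

**Lemma 4.** *For every nonempty open $U$ and every $\varepsilon>0$ there is $h\in G$ such that*
$$\operatorname{Leb}\{t\in\mathbb R/\mathbb Z:h(R_tx)\notin U\}<\varepsilon\qquad\text{for all }x\in M.$$

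*Proof.* **Small balls.** Around any point $p$, take Darboux coordinates centred at $p$, with $\xi=\ker(dz-y\cdot dx)$. Let $\rho=|x|^2+|y|^2+z^2$. Then $X(X\rho)(p)=2|X(p)|^2>0$. Choose a coordinate ball $B=\{\rho<r\}$ so small that $X(X\rho)>0$ on $\overline B$. It has two properties.

(a) *Every orbit meets $\partial B$ in a finite set.* Indeed, near $\overline B$ the function $\rho$ is strictly convex along orbits, so the intersection times are isolated.

(b) *Any compact $L\subset B$ can be mapped into any neighbourhood of $p$ by an element of $G$ supported in $B$.* To see this, take the contact flow $(e^{-s}x,e^{-s}y,e^{-2s}z)$. Multiply its Hamiltonian by a cut-off function supported in $B$ and equal to $1$ on a smaller concentric open ball containing $L$. Then take $s$ large.

**A compact set containing most of every orbit.** Cover $M$ by such balls $B_1,\dots,B_m$. Let $Z$ be the set of their centres, and let $\Delta=\bigcup_i\partial B_i$. Put $\chi_j=e^{-j\operatorname{dist}(\cdot,\Delta)}$, using any Riemannian metric.

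By (a), the continuous functions $A\chi_j$ decrease pointwise to $0$. By Dini's theorem, $A\chi_j<\varepsilon/2$ everywhere for some $j$. Set
$$K=\{\chi_j\le\tfrac12\}\cup Z.$$
Every orbit spends time less than $\varepsilon$ outside $K$. Each $K\cap B_i$ is compact, because $\{\chi_j\le\frac12\}$ misses $\partial B_i$ and $Z$ is finite. It remains to map $K$ into $U$.

**Induction.** We find $g_i\in G$ that maps $Z$ and $K\cap(B_1\cup\dots\cup B_i)$ into $U$. Transitivity on tuples gives $g_0$.

Given $g_{i-1}$, the set $g_{i-1}^{-1}(U)$ is a neighbourhood of the centre of $B_i$. By (b), some $c_i\in G$ supported in $B_i$ maps $K\cap B_i$ into it. Put $g_i=g_{i-1}c_i$. This map sends $K\cap B_i$ into $U$ and agrees with $g_{i-1}$ outside $B_i$, as required.

Finally, take $h=g_m$. ∎

**Proof of Theorem A(2).** Lemma 4 with $\varepsilon=1$ gives (M). For (E), fix $x_0\in M$ and apply Lemma 4 to $U=\{|u-u(x_0)|<\varepsilon\}$. Then
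$$|A(u\circ h)-u(x_0)|\le\varepsilon(1+\operatorname{osc}u)$$
everywhere, and $\varepsilon$ is arbitrary. Now apply both parts of Lemma 1. ∎

This completes the proof of Theorem A.

## 5. A by-product: strictly ergodic symplectomorphisms

As noted in [HP], Lemma 4 cannot hold in the symplectic case, because volume is preserved. Nevertheless, the maps (1) give (E). For $u\in C(M)$ define
$$D(u)=\inf_{h\in G}\operatorname{osc}A(u\circ h),\qquad 
T_Fu(x)=\frac1{2\pi}\int_0^{2\pi}u\big(\varphi_F^{\cos\theta}(x)\big)\,d\theta .$$
We must show that $D(u)=0$. The next lemma is a quantitative version of Lemma 3.

**Lemma 5.** *For all $u\in C(M)$ and $F\in C^\infty(M)$, we have $D(u)\le D(T_Fu)$.*

*Proof.* For $g\in G$, the action $gRg^{-1}$ has averaging operator $v\mapsto A(v\circ g)\circ g^{-1}$, and hence the same functional $D$. It is therefore enough to prove
$$D(u)\le\operatorname{osc}A(T_Fu)$$
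and apply this to every conjugate action. The right side is continuous in $F$, so we may assume that $F$ is as in Lemma 2.

Take $S=1$ in (1). We show that $A(u\circ h_N)\to A(T_Fu)$ uniformly as $N\to\infty$, which gives the inequality.

The continuous function $u(\varphi_F^{\cos\theta}(x))$ on $M\times\mathbb R/2\pi\mathbb Z$ is a uniform limit of finite sums $\sum_k v_k(x)e^{ik\theta}$ with $v_k$ smooth. Substituting $\theta=NF(x)$ in this function gives $u\circ h_N$, while averaging it over $\theta$ gives $T_Fu$. So it suffices to show that
$$\|A(ve^{ikNF})\|_\infty\to0\qquad\text{for smooth }v\text{ and }k\ne0 .$$

For $\delta>0$, write $v=v\eta_\delta+b_\delta\,XF$, where
$$\eta_\delta=\frac{\delta}{(XF)^2+\delta},\qquad b_\delta=\frac{v\,XF}{(XF)^2+\delta}.$$
Integrating the second term by parts along the orbits gives
$$\|A(ve^{ikNF})\|_\infty\le\|v\|_\infty\|A\eta_\delta\|_\infty+\frac{\|Xb_\delta\|_\infty}{|k|N}.$$
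Since $XF$ has finitely many zeros on each orbit, $A\eta_\delta$ decreases pointwise to $0$ as $\delta\downarrow0$. By Dini's theorem the convergence is uniform. Let $N\to\infty$ and then $\delta\to0$. ∎

Choose $F_1,\dots,F_k$ whose differentials span every cotangent space. Their Hamiltonian vector fields then span every tangent space. Put $T=T_{F_1}\cdots T_{F_k}$. This is a positive operator with $T1=1$. The next proof is Doeblin's classical argument for Markov chains.

**Lemma 6.** *There are $m\ge1$ and $\kappa\in(0,1]$ such that $\operatorname{osc}T^mu\le(1-\kappa)\operatorname{osc}u$ for all $u\in C(M)$.*

*Proof.* Let $\Psi(x,s)=\varphi_{F_k}^{s_k}\circ\dots\circ\varphi_{F_1}^{s_1}(x)$. The distribution of $\cos\theta$ has density at least $1/\pi$ on $(-1,1)$. So, for $u\ge0$,
$$Tu(x)\ge\pi^{-k}\int_{(-1,1)^k}u(\Psi(x,s))\,ds .$$

Fix $x_0$. We have $\Psi(x_0,0)=x_0$, and $\partial_s\Psi(x_0,0)$ is onto. Split the coordinates of $s$ into $s'\in\mathbb R^d$ and $s''\in\mathbb R^{k-d}$ so that $\partial_{s'}\Psi(x_0,0)$ is invertible.

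By the inverse function theorem with parameters, $x_0$ has an open neighbourhood $W$ with the following property. For all $x\in W$ and all $s''$ in a fixed small ball about $0$, the map $s'\mapsto\Psi(x,s)$ sends an open subset of $(-1,1)^d$ diffeomorphically onto $W$. Its Jacobian is uniformly bounded. Changing variables gives $c>0$ such that
$$Tu(x)\ge c\int_Wu\,d\mathrm{vol}\qquad\text{for all }x\in W\text{ and }u\ge0 .\tag{2}$$

Cover $M$ by such sets $W_1,\dots,W_m$, with a common constant $c$. By (2),
$$\inf_{W_i}Tu\ge c\,\mathrm{vol}(W_i\cap W_j)\inf_{W_j}u\qquad(u\ge0).$$
Since $M$ is connected, each $W_i$ is joined to $W_1$ by a chain of exactly $m$ of these sets, with consecutive sets overlapping and repetitions allowed. Apply the last inequality $m-1$ times along the chain, and then apply (2) on $W_1$. We obtain $\kappa>0$ such that
$$T^mu\ge\kappa\,\nu(u)\quad\text{on }M\qquad(u\ge0),$$
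where $\nu(u)$ is the mean of $u$ over $W_1$. Taking $u=1$ shows that $\kappa\le1$.

For general $u$, apply this bound to $u-\min u$ and to $\max u-u$:
$$\min T^mu\ge\min u+\kappa\,(\nu(u)-\min u),\qquad \max T^mu\le\max u-\kappa\,(\max u-\nu(u)).$$
Subtracting proves the lemma. ∎

**Proof of Theorem B.** By Lemmas 5 and 6, for every $n$,
$$D(u)\le D(T^{mn}u)\le\operatorname{osc}T^{mn}u\le(1-\kappa)^n\operatorname{osc}u .$$
Hence $D(u)=0$, which is (E). Lemma 1 and Theorem A(1) complete the proof. The unique invariant measure is necessarily the normalised symplectic volume. ∎

## References

[AK] D. V. Anosov and A. B. Katok, *New examples in smooth ergodic theory. Ergodic diffeomorphisms*, Trans. Moscow Math. Soc. 23 (1970), 1–35.

[B] W. M. Boothby, *Transitivity of the automorphisms of certain geometric structures*, Trans. Amer. Math. Soc. 137 (1969), 93–100.

[FH] A. Fathi and M. R. Herman, *Existence de difféomorphismes minimaux*, Astérisque 49 (1977), 37–59.

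[FK] B. Fayad and A. Katok, *Analytic uniquely ergodic volume preserving maps on odd spheres*, arXiv:1309.3137.

[HP] L. Hernández-Corbato and F. Presas, *The conjugation method in symplectic dynamics*, Rev. Mat. Iberoam. 35 (2019), 1–22; arXiv:1605.09161.

[KK] A. Kocsard and A. Koropecki, *A mixing-like property and inexistence of invariant foliations for minimal diffeomorphisms of the 2-torus*, arXiv:0902.2474.

[LS] F. Le Roux and S. Seyfaddini, *The Anosov–Katok method and pseudo-rotations in symplectic dynamics*, arXiv:2010.06237.

[P] L. Polterovich, *Hamiltonian loops from the ergodic point of view*, arXiv:math/9806152.
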